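\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Cl}{\mathcal{C}l_m}
\newcommand{\ux}{\underline{x}}
\newcommand{\upx}{\partial_{\underline{x}}}

\numberwithin{equation}{section}

\begin{document}

\title{Generalized Fourier transforms with four-periodic eigenvalues: a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
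\maketitle

\begin{abstract}
De Bie, Oste and Van der Jeugt classified the generalized Fourier transforms that satisfy the Helmholtz relations and have four-periodic eigenvalues. Each is the classical transform times the exponential of an explicit series of integer-valued polynomials in the Casimir element of $\mathfrak{sl}(2)$. Their proof rests on six congruences modulo $4$, whose verification is long and technical.

We give a short proof of this classification, with the same explicit series. Generating functions reduce the six congruences, for even and odd dimension together, to three identities in $(\mZ/4\mZ)[[t]]$. Two of these are immediate, and the third comes from the quadratic equation of the Catalan numbers. The same argument gives the classification for $\mathfrak{osp}(1|2)$.
\end{abstract}

\section{Introduction}

Let $\Delta$ be the Laplace operator on $\mR^m$. The Fourier transform
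\[
(\cF g)(y)=\frac{1}{(2\pi)^{m/2}}\int_{\mR^m}\e^{i\langle x,y\rangle}g(x)\,\mathrm{d}x
\]
can be expressed through the harmonic oscillator as
\[
\cF=\e^{i\frac{\pi}{2}(h-\frac m2)},\qquad h=\tfrac12\bigl(|x|^2-\Delta\bigr).
\]
Since $\Delta$ and $|x|^2$ generate a copy of $\mathfrak{sl}(2)$, this formula places $\cF$ within representation theory, see e.g.~\cite{HT}. Other realizations of $\mathfrak{sl}(2)$ lead to the Dunkl transform \cite{deJ} and its radial deformations \cite{BKO}, while the superalgebra $\mathfrak{osp}(1|2)$ underlies the Clifford-Fourier transform \cite{BDS}. A survey is given in \cite{DB}.

In \cite{DOV}, De Bie, Oste and Van der Jeugt kept the standard realization and asked which operators share the basic properties of $\cF$. Their main result \cite[Theorem~2.13]{DOV} concerns the operators of order dividing four that intertwine $\Delta$ and $-|x|^2$ and act on the Hermite basis with four-periodic eigenvalues. These are precisely the operators $\e^{i\frac{\pi}{2}F(\sqrt\Omega)}\cF$, where $\Omega$ is the Casimir element and $F$ belongs to an explicit four-parameter family of series.

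The difficulty lies in evaluating these series modulo $4$. For even $m$ this occupies Appendix~A.2 of \cite{DOV}. There, periods of binomial coefficients are determined, the powers of $2$ and the odd parts of numerators and denominators are tracked, and the resulting blocks of values are added up by induction. The case of odd $m$ is stated to be analogous. We know of no other proof.

Our aim is to replace that computation. The integer-valued polynomial of degree $2n$ has as generating function a fixed factor times $u^n$, where $u=t/(1-t)^2$. The three infinite series of \cite{DOV} then all come from a single power series $G$, and we show in a few lines that $G\equiv t^2/(1+t^2)\pmod 4$. The classification follows in Theorem~\ref{main}. No result of \cite{DOV} is assumed, and the only outside input consists of classical facts on Hermite functions.

The statements, the polynomials and the elementary reduction to a sequence of eigenvalues are due to \cite{DOV}. The generating function of the binomial coefficients we need is well known from the Morgan-Voyce polynomials \cite{OEIS}. The coefficients of $G$ turn out to be the Catalan numbers modulo $4$, which were determined by Eu, Liu and Yeh \cite{ELY}, see also \cite{XX}. The idea of solving the Catalan equation modulo powers of $2$ by means of the series $\sum z^{2^n}$ is that of Kauers, Krattenthaler and M\"uller \cite{KKM}, and we use its simplest instance. What we add is the observation that this equation governs the congruences of \cite{DOV}.

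Section~\ref{sec2} contains the proof for $\mathfrak{sl}(2)$. In Section~\ref{sec3} we carry it over to Clifford analysis, and Section~\ref{sec4} collects some remarks. A routine continuity lemma is placed in the appendix.

\section{Fourier transforms in harmonic analysis}
\label{sec2}

Throughout, $m\geq2$, $\lambda=(m-2)/2$ and $\mZ_4=\mZ/4\mZ$. Operators are complex linear, and we use the same variable $x$ for a function and its transform. Let $\{H_k^{(\ell)}\}_\ell$ be an orthogonal basis of the spherical harmonics of degree $k$, and let $L_j^\alpha$ denote the Laguerre polynomials. The Hermite functions
\[
\phi_{j,k,\ell}=2^jj!\,L_j^{k+\lambda}(|x|^2)\,H_k^{(\ell)}\,\e^{-|x|^2/2},\qquad j,k\in\mZ_{\geq0},
\]
form an orthogonal basis of $L^2(\mR^m)$. We study the operators $T\colon\cS(\mR^m)\to\cS(\mR^m)$ with the following properties:
\begin{itemize}
\item[(i)] $T\circ\Delta=-|x|^2\circ T$ and $T\circ|x|^2=-\Delta\circ T$ (the Helmholtz relations);
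\item[(ii)] $T\phi_{j,k,\ell}=\mu_{j,k}\,\phi_{j,k,\ell}$ for some $\mu_{j,k}\in\mC$;
\item[(iii)] $T^4=\operatorname{id}$;
\item[(iv)] $\mu_{j,k+4}=\mu_{j,k}$.
\end{itemize}

With $\mE=\sum_r x_r\partial_{x_r}$, the operator $h$ is completed to an $\mathfrak{sl}(2)$ triple by
\[
e=\tfrac14\bigl(2\mE+m-\Delta-|x|^2\bigr),\qquad f=\tfrac14\bigl(2\mE+m+\Delta+|x|^2\bigr),
\]
and the Casimir element is $\Omega=1+h^2+2ef+2fe$. Their action on the basis is classical, see e.g.~\cite{BKO,HT}:
\begin{equation}\label{action}
\begin{aligned}
h\,\phi_{j,k,\ell}&=\bigl(2j+k+\tfrac m2\bigr)\phi_{j,k,\ell},&
\Omega\,\phi_{j,k,\ell}&=(k+\lambda)^2\phi_{j,k,\ell},\\
e\,\phi_{j,k,\ell}&=\tfrac12\,\phi_{j+1,k,\ell},&
f\,\phi_{j,k,\ell}&=-2j(j+k+\lambda)\,\phi_{j-1,k,\ell}.
\end{aligned}
\end{equation}
For a sequence $\nu=(\nu_k)_{k\geq0}$ in $\mZ_4$, let $T_\nu$ be the continuous operator on $\cS(\mR^m)$ with
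\[
T_\nu\,\phi_{j,k,\ell}=i^{\nu_k}\,i^{2j+k}\,\phi_{j,k,\ell}.
\]
It exists and is unique by Lemma~\ref{cont}.

\begin{lemma}\label{spec}
The operators satisfying {\rm(i)--(iii)} are exactly the $T_\nu$. Property {\rm(iv)} holds if and only if $\nu$ is four-periodic.
\end{lemma}

\begin{proof}
Taking the difference and the sum of the two relations in (i) turns them into
\[
Th=hT,\qquad T(f-e)=-(f-e)T.
\]
Suppose that $T$ satisfies (i)--(iii). Apply the second relation to $\phi_{j,k,\ell}$ and compare the coefficients of $\phi_{j+1,k,\ell}$. This gives $\mu_{j+1,k}=-\mu_{j,k}$. As $\mu_{0,k}^4=1$, the operator $T$ agrees with some $T_\nu$ on the basis, and hence everywhere by Lemma~\ref{cont}. Conversely, \eqref{action} shows that $T_\nu$ satisfies both relations and (iii) on the basis, and hence everywhere by continuity. The last statement follows from $i^4=1$.
\end{proof}

Now let $F$ be a series of even polynomials that reduces, at every point $k+\lambda$, to a finite sum with integer value. Substituting $\Omega$ for the square of the variable gives an operator $F(\sqrt\Omega)$ with eigenvalue $F(k+\lambda)$ on $\phi_{j,k,\ell}$. Exponentials are taken eigenvalue by eigenvalue, so that
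\begin{equation}\label{expo}
\e^{i\frac{\pi}{2}F(\sqrt\Omega)}\,\e^{i\frac{\pi}{2}(h-\frac m2)}=T_\nu
\qquad\text{with}\qquad \nu_k=F(k+\lambda)\bmod 4 .
\end{equation}
It remains to produce the four-periodic sequences in this way.

\subsection{Integer-valued polynomials}

The points $k+\lambda$ are integers for even $m$ and half-integers for odd $m$. The polynomials used in \cite{DOV} for these two cases are $E_0=D_0=1$ and, for $n\geq1$,
\[
E_n(x)=\frac{2}{(2n)!}\prod_{r=0}^{n-1}(x^2-r^2),\qquad
D_n(x)=\frac{1}{(2n)!}\prod_{r=0}^{n-1}\bigl(x^2-(r+\tfrac12)^2\bigr).
\]

\begin{lemma}\label{gf}
Put $u=t/(1-t)^2$. For $n\geq1$ one has
\[
\sum_{p\geq0}E_n(p)\,t^p=\frac{1+t}{1-t}\,u^n,\qquad
\sum_{p\geq0}D_n\bigl(p+\tfrac12\bigr)\,t^p=\frac{1}{1-t}\,u^n .
\]
\end{lemma}

\begin{proof}
Factor the differences of squares and, for $E_n$, write $2p=(p+n)+(p-n)$. This gives
\[
E_n(p)=\binom{p+n}{2n}+\binom{p+n-1}{2n},\qquad D_n\bigl(p+\tfrac12\bigr)=\binom{p+n}{2n}.
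\]
Both formulas now follow from the binomial series $\sum_{p\geq0}\binom{p+n}{2n}t^p=t^n/(1-t)^{2n+1}$.
\end{proof}

In particular, $E_n(p)$ and $D_n(p+\frac12)$ are integers that vanish for $0\leq p<n$ and equal $1$ for $p=n$. Thus \eqref{expo} applies to any series $\sum a_nE_n$ ($m$ even) or $\sum a_nD_n$ ($m$ odd) with integer coefficients.

\begin{remark}
Choosing $a_0,a_1,\ldots\in\{0,1,2,3\}$ one after another, we can give such a series any prescribed values modulo $4$. With Lemma~\ref{spec}, this recovers the description of all solutions of {\rm(i)--(iii)} in {\rm\cite[Theorem~2.9]{DOV}}.
\end{remark}

\subsection{Periodicity restriction}

The classification is stated in terms of the following six functions.\footnote{In \cite[Theorem~2.11]{DOV} the $\cD$'s are displayed with shifted argument $x+\frac12$. We take the half-integer itself as the argument, as is done in Table~4, Remark~2.12 and the operator formulas of that paper. All numbers refer to the arXiv version.} Empty sums are zero.
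\begin{align*}
\cE_{0101}&=E_1, & \cD_{0110}&=D_1+2D_2,\\
\cE_{0010}&=E_2+2E_3, & \cD_{0011}&=\sum_{n\geq1}\Bigl(D_{2^n}+2\sum_{j=1}^{n-1}D_{2^n+2^j}\Bigr),\\
\cE_{0001}&=\sum_{n\geq1}\Bigl(E_{2^n+1}+2\sum_{j=1}^{n-1}E_{2^n+1+2^j}\Bigr), &
\cD_{0010}&=2D_3+\sum_{n\geq0}\Bigl(D_{2^n+1}+2\sum_{j=1}^{n-1}D_{2^n+1+2^j}\Bigr).
\end{align*}
By Lemma~\ref{gf}, the three infinite sums are all governed by the power series
\[
G=\sum_{n\geq1}\Bigl(u^{2^n}+2\sum_{j=1}^{n-1}u^{2^n+2^j}\Bigr).
\]
The next lemma is the heart of the proof.

\begin{lemma}\label{key}
Put $w=t/(1+t^2)$. In the ring $\mZ_4[[t]]$ one has
\[
\frac{1+t}{1-t}\,u=\frac{t}{1-t^2},\qquad u+2u^2=w,\qquad G=tw .
\]
\end{lemma}

\begin{proof}
In this ring $(A+2B)^2=A^2$, so a square depends only on its base modulo $2$. In particular $(1-t)^2=(1+t)^2$, which gives the first identity. Likewise $(1+2u)^2=1$. Since $1+2u=(1+t^2)/(1-t)^2$, we get $w=u/(1+2u)=u(1+2u)$, which is the second identity. It follows that $w^2=u^2$.

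For the third identity, put $\gamma=tw=t^2/(1+t^2)$. Then $\gamma(1-\gamma)=w^2$, that is,
\begin{equation}\label{catalan}
\gamma=u^2+\gamma^2 .
\end{equation}
Squaring is additive modulo $2$, so iterating \eqref{catalan} yields
\[
\gamma\equiv u^2+u^4+\dots+u^{2^N}+\gamma^{2^N}\pmod 2
\]
for every $N\geq1$. As $t$ divides $\gamma$, this means that $\gamma\equiv\sum_{n\geq1}u^{2^n}\pmod 2$. That determines $\gamma^2$ modulo $4$, and \eqref{catalan} becomes
\[
\gamma=u^2+\Bigl(\sum_{n\geq1}u^{2^n}\Bigr)^2
=u^2+\sum_{n\geq2}u^{2^n}+2\sum_{1\leq j<n}u^{2^n+2^j}=G.\qedhere
\]
\end{proof}

We can now read off the six congruences of \cite[Theorems~2.10 and~2.11]{DOV}.

\begin{proposition}\label{six}
For each of the six functions, the sequence $\cE(p)$ or $\cD(p+\frac12)$, $p=0,1,2,\ldots$, is four-periodic modulo $4$, and its first four terms are the digits of the subscript.
\end{proposition}

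\begin{proof}
In each line below, the first expression is the generating function of the sequence according to Lemma~\ref{gf}. It is then simplified in $\mZ_4[[t]]$ by Lemma~\ref{key}.
\begin{alignat*}{3}
\cE_{0101}&:\quad \frac{1+t}{1-t}\,u &&=\frac{t}{1-t^2} &&=\frac{t+t^3}{1-t^4},\\
\cE_{0010}&:\quad \frac{1+t}{1-t}\,u\,(u+2u^2) &&=\frac{t}{1-t^2}\,w &&=\frac{t^2}{1-t^4},\\
\cE_{0001}&:\quad \frac{1+t}{1-t}\,u\,G &&=\frac{t}{1-t^2}\,tw &&=\frac{t^3}{1-t^4},\\
\cD_{0110}&:\quad \frac{u+2u^2}{1-t} &&=\frac{w}{1-t} &&=\frac{t+t^2}{1-t^4},\\
\cD_{0011}&:\quad \frac{G}{1-t} &&=\frac{tw}{1-t} &&=\frac{t^2+t^3}{1-t^4},\\
\cD_{0010}&:\quad \frac{2u^3+u^2+uG}{1-t} &&=\frac{1+t}{1-t}\,u\,w &&=\frac{t^2}{1-t^4}.
\end{alignat*}
The denominator $1-t^4$ gives the period, and the numerator gives the first four terms.
\end{proof}

For $a,b,c,d\in\{0,1,2,3\}$, consider the functions
\begin{align}
F&=a+b\,\cE_{0101}+c\,\cE_{0010}+d\,\cE_{0001},\label{FE}\\
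F&=a+b\,\cD_{0110}+c\,\cD_{0011}+d\,\cD_{0010}.\label{FD}
\end{align}
We arrive at the classification \cite[Theorem~2.13]{DOV}.

\begin{theorem}\label{main}
An operator $T\colon\cS(\mR^m)\to\cS(\mR^m)$ satisfies {\rm(i)--(iv)} if and only if
\[
T=\e^{i\frac{\pi}{2}F(\sqrt\Omega)}\,\e^{i\frac{\pi}{2}(h-\frac m2)},
\]
with $F$ of the form \eqref{FE} for even $m$ and of the form \eqref{FD} for odd $m$. The parameters $a,b,c,d$ are determined by $T$.
\end{theorem}

\begin{proof}
By Proposition~\ref{six}, the values of \eqref{FE} at $0,1,2,\ldots$ and of \eqref{FD} at $\frac12,\frac32,\frac52,\ldots$ repeat, modulo $4$, the blocks
\[
(a,\ a+b,\ a+c,\ a+b+d)\qquad\text{and}\qquad(a,\ a+b,\ a+b+c+d,\ a+c)
\]
respectively. In both cases one can solve successively for $a,b,c,d$, so every block in $\mZ_4^4$ occurs exactly once. Starting at the point $\lambda\geq0$ only rotates the block. Hence $\nu_k=F(k+\lambda)\bmod4$ runs exactly once through the four-periodic sequences in $\mZ_4$. The theorem now follows from Lemma~\ref{spec} and \eqref{expo}.
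\end{proof}

\section{Fourier transforms in Clifford analysis}
\label{sec3}

Let $\Cl$ be the complex Clifford algebra with generators $e_1,\dots,e_m$ and relations $e_re_s+e_se_r=-2\delta_{rs}$. The vector variable $\ux=\sum e_rx_r$ and the Dirac operator $\upx=\sum e_r\partial_{x_r}$ act from the left on $\cS(\mR^m)\otimes\Cl$. The operators
\[
b^+=\tfrac{1}{\sqrt2}(\ux-\upx),\qquad b^-=-\tfrac{1}{\sqrt2}(\ux+\upx)
\]
generate $\mathfrak{osp}(1|2)$. One has $b^-b^++b^+b^-=2h$, and the Casimir element is $C=\frac14\bigl([b^-,b^+]-1\bigr)^2$.

Let $\{M_k^{(\ell)}\}_\ell$ be an orthogonal basis of the space of $\Cl$-valued homogeneous polynomials of degree $k$ that are annihilated by $\upx$. The Clifford-Hermite functions
\[
\psi_{j,k,\ell}=(b^+)^jM_k^{(\ell)}\,\e^{-|x|^2/2}
\]
form an orthogonal basis of $L^2(\mR^m)\otimes\Cl$, see \cite{So}. The operator $b^-$ annihilates $\psi_{0,k,\ell}$ and maps $\psi_{j+1,k,\ell}$ to a multiple of $\psi_{j,k,\ell}$, while
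\[
h\,\psi_{j,k,\ell}=\bigl(j+k+\tfrac m2\bigr)\psi_{j,k,\ell},\qquad
C\,\psi_{j,k,\ell}=\bigl(k+\tfrac{m-1}{2}\bigr)^2\psi_{j,k,\ell}.
\]
The properties to be considered are now
\begin{itemize}
\item[(I)] $T\circ\upx=-i\,\ux\circ T$ and $T\circ\ux=-i\,\upx\circ T$ (the Clifford-Helmholtz relations);
\item[(II)] $T\psi_{j,k,\ell}=\mu_{j,k}\,\psi_{j,k,\ell}$ for some $\mu_{j,k}\in\mC$;
\item[(III)] $T^4=\operatorname{id}$;
\item[(IV)] $\mu_{j,k+4}=\mu_{j,k}$.
\end{itemize}
The following is \cite[Theorem~3.10]{DOV}.\footnote{The printed statement repeats the scalar conditions (i) and (ii). We read it with (I) and (II), as they are defined at the start of Section~3 of that paper.}

\begin{theorem}\label{mainC}
An operator $T$ on $\cS(\mR^m)\otimes\Cl$ satisfies {\rm(I)--(IV)} if and only if
\[
T=\e^{i\frac{\pi}{2}F(\sqrt C)}\,\e^{i\frac{\pi}{2}(h-\frac m2)},
\]
with $F$ of the form \eqref{FE} for odd $m$ and of the form \eqref{FD} for even $m$.
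\end{theorem}

\begin{proof}
Property (I) is equivalent to $Tb^\pm=\pm i\,b^\pm T$, which implies $Th=hT$. For an operator satisfying (II), these two relations hold on the basis exactly when $\mu_{j+1,k}=i\,\mu_{j,k}$. By Lemma~\ref{cont}, the solutions of (I)--(IV) are therefore the continuous operators with eigenvalues $\mu_{j,k}=i^{\nu_k}\,i^{j+k}$, where $\nu$ is a four-periodic sequence in $\mZ_4$. The displayed exponential has $\nu_k=F(k+\frac{m-1}2)\bmod 4$. By the proof of Theorem~\ref{main}, with $\lambda+\frac12$ in place of $\lambda$, these are exactly the four-periodic sequences.
\end{proof}

\section{Conclusions and remarks}
\label{sec4}

Both classifications come down to Lemma~\ref{key}, which also accounts for the shape of the series. The only solution of \eqref{catalan} without constant term is $\sum_{n\geq1}\mathrm{Cat}_{n-1}u^{2n}$, where $\mathrm{Cat}_n$ is the $n$th Catalan number. The indices $2^n$ and $2^n+2^j$ thus mark the Catalan numbers congruent to $1$ and to $2$ modulo $4$, in agreement with \cite{ELY}.

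The infinite series in Theorem~\ref{main} cannot be replaced by polynomials. Suppose that an even polynomial $P$ takes integer values congruent to $F(k+\lambda)$ modulo $4$ at all points $k+\lambda$. Its coefficients are then rational, so $P$ is periodic modulo $4$ on the whole of $\lambda+\mZ$. It is therefore four-periodic modulo $4$ on that set. Evenness now forces $d=0$ in \eqref{FE} and $c=d=0$ in \eqref{FD}.

The assumption $m\geq2$, which is implicit in \cite{DOV}, is needed in Theorem~\ref{main}. For $m=1$ the operator $\Omega$ is the scalar $\frac14$, whereas $\cF^{-1}$ satisfies (i)--(iv) without being a multiple of $\cF$.

Finally, \cite{DOV} goes on to derive integral kernels and uncertainty principles for these transforms. Those are separate results, which we have not revisited.

\appendix

\section{Appendix}

Let $V$ be $\cS(\mR^m)$ or $\cS(\mR^m)\otimes\Cl$, with its basis $\{\phi_{j,k,\ell}\}$ or $\{\psi_{j,k,\ell}\}$. Let $\Pi_n$ be the orthogonal projection onto the eigenspace of $h$ with eigenvalue $n+m/2$. This eigenspace is spanned by finitely many basis functions. We use the Hermite description of the Schwartz space \cite[Appendix to Section~V.3]{RS}: a square integrable function $g$ lies in $V$ if and only if the norms
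\[
\Bigl(\sum_{n\geq0}(1+n)^{2s}\,\|\Pi_ng\|^2\Bigr)^{1/2},\qquad s=0,1,2,\ldots,
\]
are all finite, and these norms define the topology of $V$. In particular, the span of the basis is dense in $V$.

The second part of the following lemma shows that continuity of $T$ need not be assumed in Theorems~\ref{main} and~\ref{mainC}.

\begin{lemma}\label{cont}
Multiplying each basis function by a number of modulus one defines a unique continuous operator on $V$. Any linear operator on $V$ that commutes with $h$ and acts in the same way on the basis is equal to it.
\end{lemma}

\begin{proof}
The multiplication preserves each $\|\Pi_ng\|$, which proves the first part. Let $T$ be an operator as in the second part. For $g\in V$ and $n\geq0$, write
\[
g=\Pi_ng+\bigl(h-n-\tfrac m2\bigr)g_n,\qquad g_n=\sum_{r\neq n}\frac{\Pi_rg}{r-n}\in V .
\]
Since $T$ commutes with $h$ and $\Pi_n(h-n-\frac m2)=0$, we obtain $\Pi_nTg=\Pi_nT\Pi_ng$ for all $n$. Hence $Tg$ is determined by the action of $T$ on the basis.
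\end{proof}

\end{document}
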